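# Homogenization of periodic convolution-type operators: the resolvent to all orders, sharp moment conditions, and an $O(\varepsilon^2)$ estimate without moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piatnitski, Sloushch, Suslina and Zhizhina approximated the resolvent of a symmetric periodic convolution-type operator with error $O(\varepsilon^2)$ in the $L_2$ operator norm, assuming that the kernel has a finite fourth moment. We improve this in three ways. With a nonlocal translation-invariant effective operator, we obtain the error $O(\varepsilon^2)$ for every integrable kernel, without symmetry or moment assumptions. We expand the resolvent to every order in the same norm, again without symmetry. In the symmetric case we find the exact size of the error and the necessary and sufficient conditions for each rate.

## 1. Setting and known results

Throughout, $a\in L_1(\mathbb R^d)$, $a\ge0$ and $\int a>0$. The function $\mu(x,y)$ is $\mathbb Z^d$-periodic in each variable, and $0<\mu_-\le\mu\le\mu_+<\infty$. In $L_2(\mathbb R^d)$ consider
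$$
A_\varepsilon u(x)=\varepsilon^{-d-2}\int_{\mathbb R^d}a\Big(\frac{x-y}\varepsilon\Big)\mu\Big(\frac x\varepsilon,\frac y\varepsilon\Big)\big(u(x)-u(y)\big)\,dy,\qquad A:=A_1 .
$$
The *symmetric case* means that $a(-z)=a(z)$ and $\mu(x,y)=\mu(y,x)$. We write $M_k=\int|z|^ka(z)\,dz$, $D=-i\nabla$ and $f^\varepsilon(x)=f(x/\varepsilon)$. Multiplication by $f$ is denoted by $[f]$. Positive constants $c,C,\varepsilon_0$ depend only on $d,a,\mu$ and the order $N$ of the expansion.

In the symmetric case with $M_2<\infty$, the resolvent $(A_\varepsilon+I)^{-1}$ converges strongly to $(A^0+I)^{-1}$, where $A^0=-\operatorname{div}g^0\nabla$ [10]. If $M_3<\infty$, the error is $O(\varepsilon)$ in operator norm [6]. The main theorem of [7] states that, in the symmetric case with $M_4<\infty$,
$$
\|(A_\varepsilon+I)^{-1}-(A^0+I)^{-1}-\varepsilon K_\varepsilon\|\le C\varepsilon^2. \tag{1.1}
$$
Here
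$$
K_\varepsilon=-\sum_j[v_j^\varepsilon]\partial_j(A^0+I)^{-1}+\sum_j(A^0+I)^{-1}\partial_j[v_j^\varepsilon],
$$
and the $v_j$ solve the cell problems. Upper bounds $O(\varepsilon^{k-2})$ under fractional moments $2<k<4$ are stated in [7, §4.2].

Without symmetry, the best known result is that of [8]: if $M_3<\infty$, then
$$
\|(A_\varepsilon+I)^{-1}-(A^0+\varepsilon^{-1}\alpha\cdot\nabla+I)^{-1}[q^\varepsilon]\|\le C\varepsilon, \tag{1.2}
$$
where $\alpha$ is the effective drift and $q$ is the invariant density.

Related work gives norm-resolvent bounds for high-contrast media [3], an $O(\varepsilon)$ bound with correctors for stable kernels [9], and qualitative homogenization for heavy tails [12]. Chen, Chen, Kumagai and Wang [2] construct expansions of arbitrary order for symmetric Lévy-type operators with $C^1$ coefficients. Their estimates concern solutions with smooth decaying data and are not $L_2\to L_2$ estimates. To my knowledge, (1.1) is the most accurate operator-norm approximation known for $A_\varepsilon$.

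## 2. Results

### 2.1. Notation on the cell

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$, and let $(\cdot,\cdot)$ be the inner product of $L_2(\mathbb T)$. For $f$ with $af\in L_1$, define on $L_2(\mathbb T)$
$$
B[f]u(x)=\int_{\mathbb R^d}a(z)\mu(x,x-z)f(z)u(x-z)\,dz .
$$
Put $p=B[1]1$ and $L=[p]-B[1]$. Then $\mu_-\|a\|_1\le p\le\mu_+\|a\|_1$.

We use the following known fact, which requires neither symmetry nor moments ([8, §1.3]; see also [11]).

> Zero is an isolated eigenvalue of $L$, with rank-one Riesz projection $Pu=(u,q)1$. Here $L^*q=0$, $\int_{\mathbb T}q=1$ and $0<q_-\le q\le q_+<\infty$.

In the symmetric case $q=1$. Let $R$ be the reduced inverse of $L$, so that $LR=RL=I-P$ and $RP=PR=0$. Applying $R$ means solving the standard cell problem. Write $\langle X\rangle=(X1,q)$ and $P_0u=(u,1)1$. For $\xi\in\mathbb R^d$ put
$$
W(\xi)=B[1-e^{-i\xi\cdot z}]=V+iY,\qquad V=B[1-\cos\xi\cdot z],\quad Y=B[\sin\xi\cdot z].
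$$

For an operator $X$ on $L_2(\mathbb R^d)$, let $X^\varepsilon=T_\varepsilon^*XT_\varepsilon$, where $T_\varepsilon u(x)=\varepsilon^{d/2}u(\varepsilon x)$. Thus $\|X^\varepsilon\|=\|X\|$, $[f]^\varepsilon=[f^\varepsilon]$ and $m(D)^\varepsilon=m(\varepsilon D)$.

### 2.2. The error $O(\varepsilon^2)$ for every integrable kernel

Define the effective symbol $\sigma(\xi)=J(\xi)+i\operatorname{Im}\ell[W(\xi)]$, where
$$
J(\xi)=\langle V\rangle+\langle YRY\rangle,\qquad
\ell[W]=\langle W\rangle-\langle WRW\rangle+\langle WRWRW\rangle-\langle W\rangle\langle WR^2W\rangle .
$$
Define two correctors on $L_2(\mathbb R^d)$:
$$
\begin{aligned}
\Phi u(x)&=\int a(z)\varphi(x,z)\big(u(x)-u(x-z)\big)dz,&\varphi(\cdot,z)&=R\big(\mu(\cdot,\cdot-z)\big),\\
\Psi u(x)&=\int a(z)\psi(x,z)\big(u(x)-u(x+z)\big)dz,&\psi(\cdot,z)&=R^*\big(q(\cdot+z)\mu(\cdot+z,\cdot)\big).
\end{aligned}
$$
By Lemma 6 below, $\varphi$ and $\psi$ are bounded, so $\Phi$ and $\Psi$ are bounded operators.

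**Theorem 1.** *Assume no symmetry and no moment condition. Then $\operatorname{Re}\sigma\ge0$. With $R_\varepsilon^\sharp=(\varepsilon^{-2}\sigma(\varepsilon D)+I)^{-1}$ we have*
$$
\big\|(A_\varepsilon+I)^{-1}-(I-\Phi^\varepsilon)R^\sharp_\varepsilon[q^\varepsilon]+R^\sharp_\varepsilon(\Psi^\varepsilon)^*\big\|\le C\varepsilon^2,\qquad\varepsilon>0 .
$$

In the symmetric case $\sigma=J$ and $\Psi=\Phi$. When $M_1<\infty$ we have $v_j=RB[z_j]1=\int a(z)z_j\varphi(\cdot,z)\,dz$. Thus $\Phi^\varepsilon$ is a finite-difference version of $\varepsilon\sum_j[v_j^\varepsilon]\partial_j$.

### 2.3. Expansion to all orders

In §5 we construct operators $K_{j,\varepsilon}$ and $G_k$, which do not depend on $N$. Put
$$
\Delta_N(\varepsilon)=\Big\|(A_\varepsilon+I)^{-1}-\sum_{0\le j<N}\varepsilon^jK_{j,\varepsilon}-\sum_{2\le 2k<N}\varepsilon^{2k}G_k^\varepsilon\Big\|_{L_2\to L_2}.
$$

**Theorem 2.** *Let $N\ge1$ and $M_{N+1}<\infty$. No symmetry is assumed. The terms occurring in $\Delta_N$ have the following properties.*

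1. *$K_{j,\varepsilon}$ is a finite sum of operators $[f^\varepsilon]m(D)[\tilde f^\varepsilon]$. The functions $f,\tilde f\in L_\infty(\mathbb T)$ come from cell problems and do not depend on $\varepsilon$. Each $m$ is rational, depends on $\varepsilon$ only through the drift $\alpha/\varepsilon$, and satisfies $|m(\xi)|\le C(1+|\xi|)^{-1}$.*
2. *$K_{0,\varepsilon}$ is the approximation in (1.2). In the symmetric case $K_{0,\varepsilon}=(A^0+I)^{-1}$ and $K_{1,\varepsilon}=K_\varepsilon$.*
3. *$G_k$ is a bounded periodic operator independent of $\varepsilon$.*

*Moreover, for $0<\varepsilon\le\varepsilon_0$,*
$$
\Delta_N(\varepsilon)\le C\varepsilon^{N-1}\int a(z)|z|^{N+1}\min(1,\varepsilon|z|)\,dz .
$$
*In particular, $\Delta_N(\varepsilon)\le C\varepsilon^N$ if $M_{N+2}<\infty$.*

Estimate (1.1) is the symmetric case of this theorem with $N=2$. The operators $G_k$ first appear at $N=3$, and they involve all quasimomenta rather than only the spectral threshold. Correctors of the usual form cannot replace them:

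**Proposition 3.** *Let $X$ be a finite sum of operators $[f^\varepsilon]m(D)[\tilde f^\varepsilon]$, where $f,\tilde f\in L_\infty(\mathbb T)$ and $m$ is bounded and tends to zero at infinity. Then*
$$
\|(A_\varepsilon+I)^{-1}-X\|\ge\frac{\varepsilon^2}{\mu_+\|a\|_1+\varepsilon^2}.
$$

### 2.4. The exact size of the error

**Theorem 4.** *In the symmetric case, let $N\ge2$ be even and assume only $M_N<\infty$. Then properties 1–3 of Theorem 2 still hold, and for $0<\varepsilon\le\varepsilon_0$*
$$
\Delta_N(\varepsilon)\asymp\varepsilon^{N-2}\int a(z)|z|^N\min(1,\varepsilon^2|z|^2)\,dz .
$$

Here $\asymp$ denotes upper and lower bounds with positive constants.

**Corollary 5.** *In the symmetric case, let $N\ge 2$ be even and $M_N<\infty$. Put $\tau(s)=\int_{|z|>s}a$.*

1. *$\Delta_N=O(\varepsilon^N)$ if and only if $M_{N+2}<\infty$. It is never $o(\varepsilon^N)$.*
2. *For $0<\gamma<2$, $\Delta_N=O(\varepsilon^{N-2+\gamma})$ if and only if $\tau(s)=O(s^{-N-\gamma})$ as $s\to\infty$.*
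3. *$\Delta_{N-1}=O(\varepsilon^{N-1})$ if and only if $\tau(s)=O(s^{-N-1})$.*

Thus, for symmetric problems with $M_2<\infty$, estimate (1.1) holds exactly when $M_4<\infty$. The $O(\varepsilon)$ estimate of [6] holds exactly when $\tau(s)=O(s^{-3})$, which is weaker than $M_3<\infty$. For $a(z)=(1+|z|)^{-d-4}$ the left side of (1.1) is $\asymp\varepsilon^2|\log\varepsilon|$, while Theorem 1 still gives $O(\varepsilon^2)$.

**Credit for methods.** The reduction by scaling and the Gelfand transform is the approach of Birman and Suslina [1], adapted to these operators in [6–8]. Our main additional step is to match the regions $|\xi|\sim\varepsilon$ and $|\xi|\sim1$ by subtracting Taylor polynomials in the spectral parameter. This is in the spirit of classical composite expansions [13]. Corollary 5 parallels Ibragimov's criteria for expansions in the central limit theorem [4].

## 3. Preliminaries

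### 3.1. Fibers

Since $A_\varepsilon=\varepsilon^{-2}A^\varepsilon$,
$$
(A_\varepsilon+I)^{-1}=\big(t(A+t)^{-1}\big)^\varepsilon,\qquad t=\varepsilon^2. \tag{3.1}
$$
The Gelfand transform decomposes a bounded periodic operator $X$ into fibers $X(\xi)$ on $L_2(\mathbb T)$, where $\xi\in\widetilde\Omega=[-\pi,\pi)^d$. One has $\|X\|=\operatorname{ess\,sup}\|X(\xi)\|$.

For periodic $f$, the fiber of $[f]$ is $[f]$. The fiber of the shift $u\mapsto u(\cdot-z)$ is $e^{-i\xi\cdot z}$ times that shift. The fiber of $m(D)$ is $m(D+\xi)$, which multiplies the $n$-th Fourier coefficient by $m(\xi+2\pi n)$. In particular,
$$
A(\xi)=[p]-B[e^{-i\xi\cdot z}]=L+W(\xi).
$$

The adjoint of $B[f]$ is
$$
B[f]^*u(x)=\int a(z)\mu(x+z,x)\overline{f(z)}\,u(x+z)\,dz .
$$
In the symmetric case, $B[f]$ is therefore self-adjoint whenever $f(-z)=\overline{f(z)}$. In general, on both $L_2(\mathbb T)$ and $L_\infty(\mathbb T)$,
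$$
\|B[f]\|,\ \|B[f]^*\|\le\mu_+\int a|f| . \tag{3.2}
$$
If $af$ is bounded and compactly supported, $B[f]$ has a bounded kernel on $\mathbb T\times\mathbb T$. By (3.2) and approximation, every $B[f]$ is compact on $L_2(\mathbb T)$.

The next lemma was proved for the symmetric case in [7, §5].

**Lemma 6.** *$R$ and $R^*$ are bounded on $L_\infty(\mathbb T)$.*

*Proof.* Split $B[1]=B'+B''$, where $B'=B[\mathbf 1_{\{a\le n,\,|z|\le n\}}]$. Choose $n$ so large that $p^{-1}B''$ has norm at most $1/2$ on both $L_2$ and $L_\infty$. If $u\in L_2$ and $Lu\in L_\infty$, then
$$
u=\sum_{k\ge0}(p^{-1}B'')^k\,p^{-1}(Lu+B'u).
$$
Since $B'$ is bounded from $L_2$ to $L_\infty$, we get $\|u\|_\infty\le C(\|Lu\|_\infty+\|u\|_2)$. Apply this to $u=Rf$, for which $Lu=f-Pf$. The same argument applies to the adjoints. ∎

### 3.2. Coercivity

Put
$$
\eta(\xi)=\Big(\int a(z)(1-\cos\xi\cdot z)\,dz\Big)^{1/2}.
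$$
This function is bounded, continuous and positive for $\xi\ne0$, and $\eta^2\to\|a\|_1$ at infinity. Restricting the integral to a ball on which $a$ has positive mass gives $\eta(\xi)\ge c|\xi|$ near zero. Hence
$$
\eta(\xi)\ge c\min(1,|\xi|),\qquad\xi\in\mathbb R^d. \tag{3.3}
$$

Let $d\mathfrak m=q(x)a(z)\mu(x,x-z)\,dx\,dz$ on $\mathbb T\times\mathbb R^d$. The equation $L^*q=0$ gives $\int(|u(x)|^2-|u(x-z)|^2)\,d\mathfrak m=0$. As in [8], it follows that
$$
\operatorname{Re}(A(\xi)u,qu)=\frac12\int|u(x)-e^{-i\xi\cdot z}u(x-z)|^2\,d\mathfrak m . \tag{3.4}
$$
By Parseval's identity, the right side is at least $q_-\mu_-\sum_n\eta(\xi+2\pi n)^2|\hat u_n|^2$. For $\xi\in\widetilde\Omega$, this is at least $c\,\eta(\xi)^2(u,qu)$ by (3.3). The Lax–Milgram lemma gives
$$
\|(A(\xi)+t)^{-1}\|\le\frac C{\eta(\xi)^2+t},\qquad t\ge0,\quad \xi\in\widetilde\Omega\setminus\{0\}. \tag{3.5}
$$
The same bound on the form shows that every eigenvalue of $A(\xi)$ has real part at least $c\,\eta(\xi)^2$.

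### 3.3. Perturbation theory

The family $A(\xi)$ need not be smooth in $\xi$. We use analyticity with respect to the operator $W$ instead [5, Chs. II, VII].

Fix $t_0>0$ such that zero is the only spectral point of $L$ in $|\zeta|\le t_0$. For any operator $W$ of small norm, $L+W$ has exactly one spectral point $\lambda[W]$ in this disc. It is a simple eigenvalue, and we denote its Riesz projection by $F[W]$. Both $\lambda[W]$ and $F[W]$ are convergent power series in $W$, and
$$
F[W]=P-RWP-PWR+O(\|W\|^2),\qquad\lambda[W]=\ell[W]+O(\|W\|^4). \tag{3.6}
$$

The series for $F$ comes from inserting the Neumann series and $(L-\zeta)^{-1}=-P/\zeta+\sum_{k\ge0}\zeta^kR^{k+1}$ into the Riesz integral. Each of its terms is, up to sign, a product of factors $W,R,P$ that contains at least one $P$. The series for $\lambda$ comes from iterating the equations $\lambda=(Wu,q)$ and $u=1-R(W-\lambda)u$ for the eigenvector normalized by $(u,q)=1$.

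By (3.2), $\|W(\xi)\|\to0$ as $\xi\to0$. For a small $\delta\in(0,1)$ and $|\xi|\le\delta$, put $\lambda(\xi)=\lambda[W(\xi)]$ and $F(\xi)=F[W(\xi)]$. Then $\operatorname{Re}\lambda(\xi)\ge c\,\eta(\xi)^2$. The function
$$
t\mapsto(A(\xi)+t)^{-1}-\frac{F(\xi)}{\lambda(\xi)+t} \tag{3.7}
$$
is holomorphic in $|t|\le t_0$. By the maximum principle it is bounded there, uniformly in $|\xi|\le\delta$.

## 4. Proof of Theorem 1

**Step 1: coercivity of $\sigma$.** The operators $V,Y,R$ preserve real functions. Let $\chi=RY1$, $\theta=\xi\cdot z$ and $\chi'(x,z)=\chi(x)-\chi(x-z)$. Then $L\chi=Y1-\langle Y\rangle$ and $(\chi,q)=0$. From (3.4) at $\xi=0$ and the definition of $Y$,
$$
\tfrac12\int(\chi')^2d\mathfrak m=(L\chi,q\chi)=(Y1,q\chi),\qquad
\int\chi'\sin\theta\,d\mathfrak m=(Y1,q\chi)-\langle YRY\rangle .
$$
Since $(1-\cos\theta)^2+\sin^2\theta=2(1-\cos\theta)$, we obtain
$$
J(\xi)=\frac12\int\big[(1-\cos\theta)^2+(\sin\theta-\chi')^2\big]\,d\mathfrak m .
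$$
For each $z$, the function $\chi'(\cdot,z)$ has mean zero, so $\int_{\mathbb T}(\sin\theta-\chi')^2dx\ge\sin^2\theta$. Therefore
$$
\operatorname{Re}\sigma(\xi)=J(\xi)\ge q_-\mu_-\eta(\xi)^2,\qquad\xi\in\mathbb R^d. \tag{4.1}
$$

**Step 2: comparison with $\lambda$.** By (3.2) and the Cauchy–Schwarz inequality,
$$
\|V\|\le\mu_+\eta^2,\qquad\|Y\|\le\mu_+\|a\|_1^{1/2}\Big(\int a\sin^2\theta\Big)^{1/2}\le C\eta .
$$
These bounds take the place of moment conditions.

Substitute $W=V+iY$ into $\ell[W]$. The real part consists of the terms with an even number of factors $Y$. Apart from $\langle V\rangle+\langle YRY\rangle$, each such term is $O(\eta^4)$. Hence (3.6) gives, for $|\xi|\le\delta$,
$$
|\lambda-\sigma|\le C\eta^4,\qquad\|F-(P-RWP-PWR)\|\le C\eta^2. \tag{4.2}
$$

**Step 3: comparison of fibers.** For $t>0$ put
$$
Q(t)=(I-\Phi)(\sigma(D)+t)^{-1}[q]-(\sigma(D)+t)^{-1}\Psi^*.
$$
By (3.3) and (4.1), uniformly in $\xi\in\widetilde\Omega$ and $t>0$,
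$$
(\sigma(D+\xi)+t)^{-1}=(\sigma(\xi)+t)^{-1}P_0+O(1).
$$
The definitions of the correctors give $\Phi(\xi)1=RW(\xi)1$ and $\Psi(\xi)1=R^*W(\xi)^*q$. Consequently,
$$
P_0[q]=P,\qquad\Phi(\xi)P_0[q]=RWP,\qquad P_0\Psi(\xi)^*=PWR .
$$
The fiber of $Q(t)$ is therefore
$$
Q(\xi,t)=\frac{P-RWP-PWR}{\sigma(\xi)+t}+O(1).
$$
If $|\xi|\le\delta$ and $t\le t_0$, then (3.7), (4.1) and (4.2) yield
$$
\|(A(\xi)+t)^{-1}-Q(\xi,t)\|\le C\Big(1+\frac{\eta^2}{\eta^2+t}+\frac{\eta^4}{(\eta^2+t)^2}\Big)\le C .
$$
If $|\xi|>\delta$ or $t>t_0$, both operators are uniformly bounded by (3.3), (3.5) and (4.1). We have proved
$$
\sup_{t>0}\|(A+t)^{-1}-Q(t)\|<\infty. \tag{4.3}
$$
Together with (3.1), this is Theorem 1. ∎

Since $t$ is arbitrary in (4.3), the estimate also covers the non-diffusive scalings used for heavy tails in [12].

## 5. Construction of the expansion

We treat Theorems 2 and 4 together. Assume one of the following hypotheses, and define $\kappa$ accordingly.

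- **(I)** $M_{N+1}<\infty$, and $\kappa(r)=\int a(z)|z|^{N+1}\min(r^{-1},|z|)\,dz$.
- **(II)** The problem is symmetric, $N$ is even, $M_N<\infty$, and $\kappa(r)=\int a(z)|z|^N\min(r^{-2},|z|^2)\,dz$.

In both cases the claimed upper bound is $\Delta_N\le C\varepsilon^N\kappa(\varepsilon)$. Put
$$
\nu=\lfloor(N-1)/2\rfloor,\qquad b=N-2\nu\in\{1,2\}.
$$
In both cases,
$$
\kappa\text{ is nonincreasing},\qquad r^b\kappa(r)\text{ is nondecreasing},\qquad\kappa\ge c\text{ on }(0,1]. \tag{5.1}
$$
From now on $r=|\xi|$, and we decrease $\delta$ when necessary.

### 5.1. Taylor expansions at the threshold

If $M_j<\infty$, let $W_j(\xi)=-B[(-i\xi\cdot z)^j]/j!$ for $j\ge1$. Substitute $\sum_j W_j$ into the power series $F[\cdot]$ and $\lambda[\cdot]$. Denote the parts homogeneous of degree $j$ in $\xi$ by $F_j(\xi)$ and $\lambda_j(\xi)$. They involve only $W_1,\dots,W_j$, and $F_0=P$.

Each coefficient of the polynomial $F_j$ is a finite sum of products containing $P$. By (3.2) and Lemma 6, all the factors and their adjoints preserve $L_\infty$. Each coefficient is therefore a finite sum of operators $[f]P_0[\tilde f]$ with $f,\tilde f\in L_\infty(\mathbb T)$.

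Since $W_j$ is $i^j$ times a real operator, $\lambda_j(\xi)\in i^j\mathbb R$. In the symmetric case the $W_j$ are self-adjoint, so $\lambda_j$ is real and vanishes for odd $j$. In that case we set $\lambda_j=0$ for every odd $j$, even if $M_j=\infty$.

By (3.6), $\lambda_1=\langle W_1\rangle=i\alpha\cdot\xi$ and $\lambda_2=\langle W_2\rangle-\langle W_1RW_1\rangle=g^0\xi\cdot\xi$. These formulas define the effective drift and matrix of [7, 8]. Put
$$
h=\lambda_1+\lambda_2,\qquad\hat\lambda=\sum_{j=1}^{N+1}\lambda_j,\qquad\hat F=\sum_{j=0}^{N-1}F_j .
$$

**Lemma 7.** *For $0<r\le\delta$,*
$$
\|F-\hat F\|\le Cr^N,\qquad|\lambda-\hat\lambda|\le Cr^{N+2}\kappa(r). \tag{5.2}
$$
*In case (II), $\lambda-\hat\lambda=\rho(\xi)+O\big(r^{N+2}\kappa(r)^{1/2}\big)$, where $\rho$ is continuous and*
$$
|\rho(\xi)|\asymp\int a(z)|\xi\cdot z|^N\min(1,|\xi\cdot z|^2)\,dz. \tag{5.3}
$$

*Proof.* If $M_n<\infty$, put $W^{(n)}=\sum_{j=1}^nW_j$. Taylor's formula for the exponential and (3.2) give
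$$
\|W-W^{(n)}\|\le Cr^n\omega_n(r),\qquad\omega_n(r)=\int a(z)|z|^n\min(1,r|z|)\,dz .
$$
The maps $F[\cdot]$ and $\lambda[\cdot]$ are Lipschitz near zero. Their compositions with the polynomial $W^{(n)}(\xi)$ are analytic in $\xi$, with Taylor terms $F_j$ and $\lambda_j$ for $j\le n$. Taking $n=N$ gives the bound for $F$. In case (I), taking $n=N+1$ gives the bound for $\lambda$, because $\omega_{N+1}(r)=r\kappa(r)$.

In case (II), let $\rho=\langle W-W^{(N)}\rangle$. The series $\lambda[W]-\langle W\rangle$ starts with quadratic terms, and $\|W\|,\|W^{(N)}\|\le Cr$. Hence
$$
\lambda[W]-\lambda[W^{(N)}]=\rho+O\big(r^{N+1}\omega_N(r)\big).
$$
By Cauchy–Schwarz, $\omega_N(r)\le M_N^{1/2}r\kappa(r)^{1/2}$. The analytic function $\lambda[W^{(N)}(\xi)]$ is real, and its Taylor term of degree $j$ lies in $i^j\mathbb R$. It is therefore even, and equals $\hat\lambda+O(r^{N+2})$. This proves the stated formula for $\lambda-\hat\lambda$.

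By self-adjointness $\rho$ is real, so
$$
\rho(\xi)=-\int a(z)\bar\mu(z)\,c_N(\xi\cdot z)\,dz,\qquad
c_N(\theta)=\cos\theta-\sum_{k=0}^{N/2}\frac{(-1)^k\theta^{2k}}{(2k)!},
$$
where $\bar\mu(z)=\int_{\mathbb T}\mu(x,x-z)\,dx\in[\mu_-,\mu_+]$.

The even function $(-1)^{N/2+1}c_N$ is the $N$-fold integral from zero of $1-\cos\theta$, so it is positive for $\theta\neq0$. It is asymptotic to $\theta^{N+2}/(N+2)!$ at zero and to $\theta^N/N!$ at infinity. Thus it is comparable to $\theta^N\min(1,\theta^2)$. This proves (5.3), and (5.2) follows. ∎

Lemma 7 and dominated convergence give $\lambda-h=o(r^2)$. Since $\operatorname{Re}\lambda\ge cr^2$, the matrix $g^0$ is positive definite. Fix $c_0>0$ such that $\operatorname{Re}h\ge2c_0r^2$ for all $\xi$, and $\operatorname{Re}\lambda\ge2c_0r^2$ for $r\le\delta$. Define
$$
\mathcal D_r=[0,\infty)\cup\{t\in\mathbb C:|t|\le c_0r^2\}.
$$
On $\mathcal D_r$ we have $|h+t|\ge c(r^2+|t|)$. The same holds for $|\lambda+t|$ when $r\le\delta$.

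Let $S_j(\xi,t)$ be the coefficient of $s^j$ in the formal series
$$
\Big(\sum_{k\ge0}s^kF_k\Big)\Big(h+t+\sum_{k\ge1}s^k\lambda_{k+2}\Big)^{-1}. \tag{5.4}
$$
It involves only $F_0,\dots,F_j$ and $\lambda_1,\dots,\lambda_{j+2}$, so it is defined for $j<N$. It is a finite sum of terms
$$
\frac{\xi^\beta}{(h(\xi)+t)^{l+1}}\,[f]P_0[\tilde f],\qquad|\beta|=j+2l,\quad0\le l\le j. \tag{5.5}
$$

**Lemma 8.** *For $0<r\le\delta$ put $E=F/(\lambda+t)-\sum_{j<N}S_j$. Uniformly in $t\in\mathcal D_r$,*
$$
E=-\frac{(\lambda-\hat\lambda)\hat F}{(\lambda+t)(\hat\lambda+t)}+O\Big(\frac{r^N}{r^2+|t|}\Big),\qquad\|E\|\le\frac{Cr^N\kappa(r)}{r^2+|t|}. \tag{5.6}
$$

*Proof.* Truncate both sums in (5.4) to $k<N$, and call the resulting function $\Theta(s)$. If $|s|\le c_1/r$ with $c_1$ small, then $\big|\sum_{1\le k<N}s^k\lambda_{k+2}\big|\le\frac12|h+t|$. So $\Theta$ is holomorphic in this disc and bounded by $C/(r^2+|t|)$.

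The first $N$ Taylor coefficients of $\Theta$ are $S_0,\dots,S_{N-1}$, and $\Theta(1)=\hat F/(\hat\lambda+t)$. Take $\delta\le c_1/2$. Then $|\hat\lambda+t|\ge\frac12|h+t|$, and Cauchy's estimates give
$$
\Big\|\frac{\hat F}{\hat\lambda+t}-\sum_{j<N}S_j\Big\|\le\frac{Cr^N}{r^2+|t|}.
$$
It remains to apply (5.2) to the identity
$$
\frac F{\lambda+t}-\frac{\hat F}{\hat\lambda+t}=\frac{F-\hat F}{\lambda+t}-\frac{(\lambda-\hat\lambda)\hat F}{(\lambda+t)(\hat\lambda+t)}.\qquad∎
$$

### 5.2. Taylor subtraction in the spectral parameter

When $r\sim1$, (5.6) gives only $\varepsilon^2E=O(\varepsilon^2)$, however large $N$ is. The next lemma provides the missing powers of $\varepsilon$.

If $H(t)$ has Taylor coefficients $H_k$ at $t=0$, write
$$
\mathcal R_nH(t)=H(t)-\sum_{0\le k<n}H_kt^k .
$$
In particular, $\mathcal R_0H=H$.

**Lemma 9.** *Let $H$ be a scalar- or operator-valued function on $\mathcal D_r$, holomorphic in $|t|<c_0r^2$. Suppose $\|H(t)\|\le M/(r^2+|t|)$ on $\mathcal D_r$. Then*
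$$
\|H_k\|\le C_kMr^{-2k-2},\qquad\|\mathcal R_nH(t)\|\le\frac{C_nM}{r^2+|t|}\Big(\frac{|t|}{r^2}\Big)^n\quad(t\in\mathcal D_r).
$$

*Proof.* Cauchy's estimate gives $\|H_k\|\le Mr^{-2}(c_0r^2)^{-k}$. If $|t|\le c_0r^2/2$, sum the tail of the Taylor series. If $|t|\ge c_0r^2/2$, then $H(t)$ and each term $H_kt^k$ with $k<n$ have norm at most $CM|t|^{-1}(|t|/r^2)^n$. ∎

### 5.3. The operators $K_{j,\varepsilon}$

To each term (5.5) of $S_j$ associate the function
$$
m(\xi,t)=\xi^\beta\,\mathcal R_{\lfloor j/2\rfloor}\big[(h(\xi)+t)^{-l-1}\big],\qquad\xi\in\mathbb R^d\setminus\{0\}.
$$
Lemma 9 with $M=Cr^j$ gives
$$
|m(\xi,t)|\le C\,|t|^{\lfloor j/2\rfloor}\,\frac{r^{\,j-2\lfloor j/2\rfloor}}{r^2+|t|},\qquad t\in\mathcal D_r. \tag{5.7}
$$
Summing over the terms of $S_j$, define
$$
U_j(t)=\sum[f]\,m(D,t)\,[\tilde f],\qquad K_{j,\varepsilon}=\varepsilon^{2-j}\big(U_j(\varepsilon^2)\big)^\varepsilon .
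$$

The Fourier multipliers in $K_{j,\varepsilon}$ are
$$
\varepsilon^{2-j}m(\varepsilon\xi,\varepsilon^2)=\xi^\beta\,\mathcal R_{\lfloor j/2\rfloor}\big[(g^0\xi\cdot\xi+i\varepsilon^{-1}\alpha\cdot\xi+t)^{-l-1}\big]\Big|_{t=1}.
$$
By (5.7) they are bounded by $C(1+|\xi|)^{-1}$. This proves property 1 of Theorem 2.

Next, $S_0=(h+t)^{-1}P_0[q]$, which identifies $K_{0,\varepsilon}$. In the symmetric case $\alpha=0$, $\lambda_3=0$ and
$$
F_1=-RW_1P-PW_1R=-i\sum_k\xi_k\big([v_k]P_0-P_0[v_k]\big),\qquad v_k=RB[z_k]1 .
$$
Hence $K_{1,\varepsilon}=K_\varepsilon$. This proves property 2.

### 5.4. The operators $G_k$

For $\xi\in\widetilde\Omega\setminus\{0\}$, let $U_j(\xi,t)=\sum[f]m(D+\xi,t)[\tilde f]$. For $t>0$ this is the fiber of $U_j(t)$. Put
$$
Z_N(\xi,t)=(A(\xi)+t)^{-1}-\sum_{j<N}U_j(\xi,t).
$$
By (3.5) and (5.7), these functions are holomorphic near $t=0$. Define $G_k$ by its fibers:
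$$
G_k(\xi)=(-1)^{k-1}A(\xi)^{-k}-\frac1{(k-1)!}\sum_{j<2k}\partial_t^{k-1}U_j(\xi,0).
$$
This formula involves neither $\varepsilon$ nor $N$. We show in §6 that the singularities at $\xi=0$ cancel.

For $j\ge2k$, (5.7) gives $U_j(\xi,t)=O(t^k)$. So for $2k<N$, the operator $G_k(\xi)$ is the coefficient of $t^{k-1}$ in $Z_N(\xi,t)$.

## 6. Upper bounds

Set $E(\xi,t)=0$ for $|\xi|>\delta$.

**Lemma 10.** *There is $t_1>0$ such that $Z_N-E$ extends holomorphically to $|t|<t_1$ and is bounded there, uniformly in $\xi\in\widetilde\Omega\setminus\{0\}$.*

*Proof.* For $|\xi|>\delta$ we have $\|A(\xi)^{-1}\|\le C$, and $|\xi+2\pi n|>\delta$ for all $n$. The claim then follows from the Neumann series and (5.7).

For $|\xi|\le\delta$, write
$$
Z_N-E=\Big[(A(\xi)+t)^{-1}-\frac F{\lambda+t}\Big]+\sum_{j<N}\big[S_j-\mathcal R_{\lfloor j/2\rfloor}S_j\big]-\sum_{j<N}\big[U_j-\mathcal R_{\lfloor j/2\rfloor}S_j\big].
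$$
The first bracket is (3.7).

The second bracket is a polynomial in $t$. By Lemma 9, its coefficients are $O(r^{j-2k-2})$ with $k<\lfloor j/2\rfloor$. These exponents are nonnegative, so the coefficients are bounded.

The third bracket equals $\sum[f]m(D+\xi,t)(I-P_0)[\tilde f]$. It involves only frequencies with $|\xi+2\pi n|\ge\pi$. By (5.7), it is holomorphic and uniformly bounded for $|t|<c_0\pi^2$. ∎

**Boundedness of $G_k$.** Let $2k<N$, so that $N-2k\ge b$. By Lemmas 8 and 9, the coefficient of $t^{k-1}$ in $E$ is $O(r^{N-2k}\kappa(r))$. This is bounded by (5.1). The corresponding coefficient of $Z_N-E$ is bounded by Lemma 10. Hence $G_k$ is a bounded operator, which proves property 3.

**The remainder.** The condition $2k<N$ is equivalent to $k\le\nu$. By (3.1) and §5.4,
$$
\Delta_N(\varepsilon)=\operatorname*{ess\,sup}_{\xi\in\widetilde\Omega}\big\|\varepsilon^2\,\mathcal R_\nu Z_N(\xi,\varepsilon^2)\big\|. \tag{6.1}
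$$
For $\varepsilon^2\le\min(1,t_1/2)$, Lemma 10 and Cauchy's estimates give
$$
\|\varepsilon^2\mathcal R_\nu(Z_N-E)(\xi,\varepsilon^2)\|\le C\varepsilon^{2\nu+2}\le C\varepsilon^N. \tag{6.2}
$$
Lemmas 8 and 9 give
$$
\|\varepsilon^2\mathcal R_\nu E(\xi,\varepsilon^2)\|\le C\varepsilon^{2\nu+2}\,\frac{r^b\kappa(r)}{r^2+\varepsilon^2}.
$$
The last fraction is at most $\varepsilon^{b-2}\kappa(\varepsilon)$. For $r\le\varepsilon$ this holds because $r^b\kappa(r)$ is nondecreasing. For $r\ge\varepsilon$ it holds because $r^{b-2}\kappa(r)$ is nonincreasing.

Since $2\nu+b=N$ and $\kappa(\varepsilon)\ge c$, we conclude that
$$
\Delta_N(\varepsilon)\le C\varepsilon^N\kappa(\varepsilon).
$$
This proves Theorem 2 and the upper bound in Theorem 4. ∎

## 7. Lower bounds

**Proof of Proposition 3.** Undo the scaling and put $t=\varepsilon^2$. The fibers of $T_\varepsilon XT_\varepsilon^*$ are compact, because the multipliers tend to zero at infinity. Since $A(\xi)-[p]$ is compact, $t(A(\xi)+t)^{-1}$ differs from multiplication by $t/(p+t)$ by a compact operator. Testing on an orthonormal sequence shows that every fiber of the difference has norm at least $t/(\mu_+\|a\|_1+t)$. ∎

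**Proof of the lower bound in Theorem 4.** We are in case (II), so $2\nu+2=N$.

*Case 1: $M_{N+2}<\infty$.* Fix $\xi\ne0$. By (5.7), the operators $U_j(\xi,t)$ are compact. Hence $Z_N(\xi,t)-[(p+t)^{-1}]$ is compact for $t>0$ and for small complex $t$. Its Taylor coefficients are then compact too.

Modulo compact operators, $t\mathcal R_\nu Z_N$ is therefore multiplication by
$$
t\,\mathcal R_\nu(p+t)^{-1}=\frac{t(-t)^\nu}{p^\nu(p+t)}.
$$
As in the previous proof, (6.1) gives $\Delta_N\ge c\varepsilon^N$. Since $\kappa\le M_{N+2}$, this is the required bound.

*Case 2: $M_{N+2}=\infty$.* Now $\kappa(r)\to\infty$ as $r\to0$. Consider only $\varepsilon/2\le r\le2\varepsilon$, where $\kappa(r)\asymp\kappa(\varepsilon)$ by (5.1). By Lemma 7, as $\varepsilon\to0$,
$$
\lambda-\hat\lambda=\rho+o\big(r^{N+2}\kappa(r)\big),\qquad|\rho|\le Cr^{N+2}\kappa(r).
$$
Also $\hat F=P+O(r)$, and both $\lambda-h$ and $\hat\lambda-h$ are $o(r^2)$. Thus (5.6) becomes
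$$
E=-\frac{\rho(\xi)}{(h+t)^2}P+E',\qquad\|E'\|\le o(1)\,\frac{r^N\kappa(r)}{r^2+|t|},
$$
uniformly in $t\in\mathcal D_r$. Applying Lemma 9 to $E'$ and using (6.2), we get at $t=\varepsilon^2$
$$
t\,\mathcal R_\nu Z_N=-\rho(\xi)\,t\,\mathcal R_\nu\big[(h+t)^{-2}\big]P+o\big(\varepsilon^N\kappa(\varepsilon)\big). \tag{7.1}
$$
Here $h$ is real and $h\asymp\varepsilon^2$. Lagrange's form of the remainder gives, for some $t'\in[0,t]$,
$$
\big|\mathcal R_\nu[(h+t)^{-2}]\big|=(\nu+1)\,t^\nu(h+t')^{-\nu-2}\ge c\varepsilon^{-4}.
$$

Let $e_1,\dots,e_d$ be the coordinate vectors. Since $\max_k|z_k|\ge|z|/\sqrt d$, (5.3) implies
$$
\sum_{k=1}^d|\rho(\varepsilon e_k)|\ge c\,\varepsilon^{N+2}\kappa(\varepsilon).
$$
By continuity of $\rho$, the main term in (7.1) has norm at least $c\varepsilon^N\kappa(\varepsilon)$ on a neighbourhood of some point $\varepsilon e_k$. For small $\varepsilon$, (6.1) now gives $\Delta_N\ge c\varepsilon^N\kappa(\varepsilon)$. ∎

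**Proof of Corollary 5.** By Theorem 4, $\Delta_N\asymp\varepsilon^N\kappa(\varepsilon)$ with $\kappa$ as in (II). As $\varepsilon\downarrow0$, $\kappa(\varepsilon)$ increases to $M_{N+2}\in(0,\infty]$. This proves part 1.

For part 2, put
$$
\vartheta(\varepsilon)=\int a(z)|z|^N\min(1,\varepsilon^2|z|^2)\,dz .
$$
We must show that $\vartheta=O(\varepsilon^\gamma)$ if and only if $\tau(s)=O(s^{-N-\gamma})$. The inequality $\vartheta(\varepsilon)\ge\varepsilon^{-N}\tau(1/\varepsilon)$ gives one implication. Conversely, the tail bound and a dyadic decomposition give
$$
\vartheta(\varepsilon)\le C\varepsilon^2+C\sum_{k\ge0}2^{-k\gamma}\min(1,4^k\varepsilon^2)\le C\varepsilon^\gamma .
$$

For part 3, note that $N$ is even. The approximations in $\Delta_N$ and $\Delta_{N-1}$ therefore differ only by $\varepsilon^{N-1}K_{N-1,\varepsilon}$, whose norm is $O(\varepsilon^{N-1})$. Apply part 2 with $\gamma=1$. ∎

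## References

1. M. Sh. Birman, T. A. Suslina, *Second order periodic differential operators. Threshold properties and homogenization*, St. Petersburg Math. J. 15 (2004), 639–714.
2. X. Chen, Z.-Q. Chen, T. Kumagai, J. Wang, *High-order convergence rates of periodic homogenization for symmetric Lévy type operators*, arXiv:2606.29131.
3. M. Cherdantsev, A. Piatnitski, I. Velčić, *Homogenisation and spectral convergence of high-contrast convolution type operators*, arXiv:2507.02638.
4. I. A. Ibragimov, *On the Chebyshev–Cramér asymptotic expansions*, Theory Probab. Appl. 12 (1967).
5. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
6. A. Piatnitski, V. Sloushch, T. Suslina, E. Zhizhina, *On operator estimates in homogenization of nonlocal operators of convolution type*, J. Differential Equations 352 (2023), 153–188.
7. A. Piatnitski, V. Sloushch, T. Suslina, E. Zhizhina, *Homogenization of nonlocal convolution type operators: Approximation for the resolvent with corrector*, arXiv:2311.16574.
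8. A. Piatnitski, V. Sloushch, T. Suslina, E. Zhizhina, *Homogenization of non-symmetric convolution type operators*, arXiv:2506.07176.
9. A. Piatnitski, V. Sloushch, T. Suslina, E. Zhizhina, *Homogenization of Lévy-type operators: operator estimates with correctors*, arXiv:2601.06832.
10. A. Piatnitski, E. Zhizhina, *Periodic homogenization of nonlocal operators with a convolution-type kernel*, SIAM J. Math. Anal. 49 (2017), 64–81.
11. A. Piatnitski, E. Zhizhina, *Homogenization of biased convolution type operators*, Asymptotic Anal. 115 (2019), 241–262.
12. A. Piatnitski, E. Zhizhina, *Periodic homogenization of convolution type operators with heavy tails*, arXiv:2504.08108.
13. M. Van Dyke, *Perturbation Methods in Fluid Mechanics*, Academic Press, 1964.
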